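\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{natbib}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\Re{\mathbf{R}}
\def\X{\mathcal{X}}
\def\C{\mathcal{C}}
\def\Pcal{\mathcal{P}}
\def\bb{\mathbf{b}}
\def\w{\omega}
\def\W{\Omega}
\def\al{\alpha}
\def\la{\lambda}
\DeclareMathOperator{\lcs}{lcs}
\DeclareMathOperator*{\argmax}{argmax}
\newcommand{\df}[1]{\textit{#1}}

\title[Constrained pseudo-markets: a short proof]{A Short Proof of the Existence of Constrained Pseudo-market Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Echenique, Miralles and Zhang that a pseudo-market with priced constraints has an equilibrium that is constrained efficient and envy-free among agents of equal type. Demand is defined by weak inequalities, so its graph is closed by construction. Prices range over a simplex on which the constraints are worth no more than one unit of money per agent, so market clearing follows from adding up budgets. The same argument covers economies with and without endowments. It also shows that two hypotheses of the original results, semi-strict quasi-concavity and a positivity condition on endowments, can be omitted.
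\end{abstract}

\maketitle

\section{Introduction}

We revisit the existence of equilibrium in pseudo-markets with constraints. In a pseudo-market, as conceived by \cite{HZ1979}, agents spend an artificial currency on probability shares of objects. \cite{EMZ} (EMZ) extend the idea to any polytope of feasible assignments, by attaching a price to each constraint that links several agents. Their main theorem says that such a market has an efficient equilibrium, and that agents whom the constraints treat alike do not envy one another.

EMZ's proof uses four lemmas, and the maximum theorem, to show that the correspondence of cheapest optimal bundles is upper hemi-continuous. Two more lemmas show that a fixed point of a price adjustment process stays below an artificial price ceiling. The argument is then modified once for utilities that are merely quasi-concave, and once more for economies without endowments.\footnote{Our comparisons, and our references to numbered results, are to the arXiv version of EMZ.} We give a single argument for all of these cases. It needs no maximum theorem, no convergent sequences of prices and bundles, and no estimate of a price ceiling. Its only non-elementary ingredient is Kakutani's theorem.

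\subsection{Motivation}

\subsubsection{Capping expenditure.} The obstacle to efficiency is satiation. Suppose that Alice and Bob have unit demands and budgets of one, and that there are two jobs, J and K. Bob prefers J, while Alice is indifferent. If J costs 2 and K is free, it is an equilibrium for each of them to buy half of each job. Yet Bob would gain, and Alice would not lose, if he took J and she took K.

The usual remedy has each agent minimize expenditure over her optimal bundles. This nests one optimization inside another, and the continuity of the result takes work to establish. We use a simpler rule: \emph{nobody may spend more than it would cost to satiate her}. Alice can be satiated for free, so she may not buy J. An agent's satiating bundles do not depend on prices, and hence the rule is a fixed family of weak inequalities. Only at the fixed point do we need to check that it selects cheapest bundles.

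\subsubsection{Bounding the value of the constraints.} Let there be $N$ agents, and let $\bb$ list the capacities of the priced constraints. We have an auctioneer maximize the value of excess demand over the prices $p\geq 0$ with $p\cdot\bb\leq N$. If she could make that value positive, she would raise prices until $p\cdot \bb=N$. But then the agents together could not afford more than $p\cdot\bb$. So the value is zero, which means both that the priced constraints hold and that the slack ones are free.

\subsubsection{Using monotonicity.} A continuous, quasi-concave and strictly increasing utility has no local maxima other than global ones. This removes the need to treat two classes of utilities. Monotonicity also makes floor constraints a by-product of efficiency: an assignment that lies strictly below a feasible one is Pareto dominated by it.

\subsection{Related literature} The model and the theorems are due to EMZ; what we contribute is the proof, and the weakening of hypotheses that comes with it. Several of our devices have precedents in general equilibrium theory. We identify them in Section~\ref{sec:literature}, after stating the results. The proof is in Section~\ref{sec:proof}.

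\section{The model}\label{sec:model}

\subsection{Notational conventions}

Vectors are ordered coordinate by coordinate, and $x<y$ stands for $x\leq y$ with $x\neq y$. A function $u$ on $\Re^L_+$ is \df{strictly increasing} if $x<y$ implies $u(x)<u(y)$, and \df{quasi-concave} if its upper contour sets $\{x:u(x)\geq v\}$ are convex. A quasi-concave function is \df{semi-strictly quasi-concave} if, whenever $u(y)>u(x)$, it exceeds $u(x)$ at every point strictly between $x$ and $y$.

\subsection{The economy}

There is a set $I$ of $N$ agents, and there are $L$ objects. Agent $i$ has a utility function $u_i:\Re^L_+\to\Re$. An \df{assignment} $x=(x_i)_{i\in I}\in\Re^{NL}_+$ gives each agent a bundle. The \df{feasible} assignments form a nonempty polytope $\C\subseteq\Re^{NL}_+$.

\subsection{Pre-processing of constraints}

Let $\lcs(\C)$ be the set of assignments $x$ such that $x\leq y$ for some $y\in\C$. Fix any finite set $\W$ of pairs $(a,b)$, with $a=(a_i)_{i\in I}\in\Re^{NL}_+$ and $b\geq 0$, such that
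\[
\lcs(\C)=\{x\in\Re^{NL}_+: a\cdot x\leq b\text{ for all }(a,b)\in\W\}.
\]
Such a set exists. Indeed, $\C-\Re^{NL}_+$ is finitely generated, and so it is an intersection of finitely many half-spaces $\{a\cdot x\leq b\}$ \citep[Theorem 19.1]{Rockafellar}. It contains $-\Re^{NL}_+$, which forces $a\geq 0$ and $b\geq 0$.

The set $\W^*$ of \df{priced constraints} consists of those $(a,b)\in\W$ for which $b>0$ and $a_i\neq 0$ for at least two agents $i$. The remaining constraints restrict agents one at a time, and they define the consumption spaces
\[
\X_i=\{y\in\Re^L_+: a_i\cdot y\leq b\text{ for all }(a,b)\in\W\setminus\W^*\}.
\]
Each $\X_i$ is closed and convex, and contains $0$. It may be unbounded. Write the priced constraints in matrix form as $Ax\leq\bb$. Then every coordinate of $\bb$ is positive, and
\begin{equation}\label{eq:lcs}
\lcs(\C)=\Big\{x\in\prod_{i\in I}\X_i: Ax\leq\bb\Big\}.
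\end{equation}

\subsection{Normative properties}

An assignment $x\in\C$ is \df{$\C$-constrained Pareto efficient} if no $y\in\C$ makes some agent better off and no agent worse off. It is \df{weakly} so if no $y\in\C$ makes every agent better off.

Agents $i$ and $j$ are of \df{equal type} if $\X_i=\X_j$ and $a_i=a_j$ for each $(a,b)\in\W^*$. An assignment $x$ is \df{equal-type envy-free} if $u_i(x_i)\geq u_i(x_j)$ whenever $i$ and $j$ are of equal type.

\subsection{Equilibrium}

A price vector $p\in\Re^{\W^*}$ confronts agent $i$ with the personalized prices $p_i=\sum_{c=(a,b)\in\W^*}p_c\,a_i$. Thus, for every assignment $x$,
\begin{equation}\label{eq:value}
\sum_{i\in I}p_i\cdot x_i=p\cdot Ax.
\end{equation}
A \df{pseudo-market equilibrium} is a pair $(x^*,p^*)$ such that
\begin{enumerate}[(E1)]
\item each $x^*_i$ maximizes $u_i$ on $\{y\in\X_i:p^*_i\cdot y\leq 1\}$;
\item $x^*\in\C$;
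\item $p^*_c=0$ for each $c=(a,b)\in\W^*$ with $a\cdot x^*<b$.
\end{enumerate}

\section{Main theorem}

\begin{theorem}\label{thm:main}
Let each $u_i$ be continuous, quasi-concave and strictly increasing.
\begin{itemize}
\item There is a pseudo-market equilibrium $(x^*,p^*)$, with $p^*\geq 0$, such that $x^*$ is $\C$-constrained Pareto efficient.
\item The assignment in any pseudo-market equilibrium is equal-type envy-free.
\end{itemize}
\end{theorem}

Theorem 1 of EMZ asserts weak efficiency under these hypotheses, and efficiency when utilities are also semi-strictly quasi-concave. Our first item implies both assertions. The additional hypothesis is in fact a consequence of the others, as the proof of Lemma~\ref{lem:local} shows.

\section{Endowment and $\al$-slack equilibrium}

Now let agents own endowments $\w=(\w_i)_{i\in I}\in\lcs(\C)$. Given $\al\in(0,1]$, agent $i$'s income at prices $p$ is
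\[
m_i(p)=\al+(1-\al)\,p_i\cdot\w_i.
\]
An \df{$\al$-slack equilibrium} is defined by (E1)--(E3), with $m_i(p^*)$ replacing the budget of $1$ in (E1). To be of equal type, two agents must now also have the same endowment.

\begin{theorem}\label{thm:slack}
Let each $u_i$ be continuous, quasi-concave and strictly increasing, and let $\al\in(0,1]$.
\begin{itemize}
\item There is an $\al$-slack equilibrium $(x^*,p^*)$, with $p^*\geq 0$, such that $x^*$ is $\C$-constrained Pareto efficient.
\item The assignment in any $\al$-slack equilibrium is equal-type envy-free.
\end{itemize}
\end{theorem}

Theorem 2 of EMZ assumes that $\w\in\C$ and that $a\cdot\w>0$ for every $(a,b)\in\W^*$; their price ceiling is defined by dividing by the least of these numbers. Since we need neither assumption, we may take $\w=0$. Theorem~\ref{thm:main} is then exactly the case $\al=1$ of Theorem~\ref{thm:slack}.

\section{Related Literature}\label{sec:literature}

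The closest work is EMZ. From them we keep the use of $\al>0$ to scale down a bundle until it is strictly affordable, and the standard adding-up argument for efficiency. That efficiency calls for cheapest bundles was recognized by \cite{HZ1979}. Our treatment of demand and of prices differs from EMZ's in the ways described in the introduction. In addition, their proof works with the maximum of $u_i$ on $\X_i$, which exists only if $\X_i$ is bounded. Ours allows for unbounded consumption spaces.

The auctioneer, and the truncation of consumption spaces, come from \cite{AD1954}. Comparing a bundle only with those that cost strictly less than one's income is the idea behind the quasi-equilibria of \cite{Debreu1962}. Tying the value of supply to the total budget is familiar in Fisher markets; see, for instance, the auctioneer of \cite{ZGG}. Price sets that contain the origin appear in \cite{Bergstrom}. Equilibrium with satiated consumers is studied by \cite{MasColell}, \cite{ALV} and \cite{McLennan}. Our cap on expenditure is close in spirit to the construction of Allouch and Le Van, who modify utilities on the set of satiation points. Lemma~\ref{lem:local} is an elementary fact about monotone convex preferences, for which we claim no novelty.

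Among later papers, \cite{GTV} take the existence of $\al$-slack equilibria as an input. \cite{BBR} prove existence for preferences that need not be transitive, in the unit-demand model without further constraints. Like EMZ, they proceed through the continuity of budget sets, the upper hemi-continuity of demand, and a cost-minimizing refinement of demand. \cite{EEV} obtain fair and efficient lotteries for expected-utility agents in combinatorial problems. They support these lotteries as Lindahl equilibria, in which incomes are part of the solution instead of being prescribed.

\section{Proof of Theorem~\ref{thm:main} and Theorem~\ref{thm:slack}}\label{sec:proof}

It suffices to prove Theorem~\ref{thm:slack}. We use the theorem of \cite{Kakutani}: a correspondence from a nonempty, compact and convex subset of a Euclidean space to itself has a fixed point if its graph is closed and its values are nonempty and convex.

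\begin{lemma}\label{lem:local}
On any convex set $Y\subseteq\Re^L_+$, a local maximizer of $u_i$ is a global maximizer.
\end{lemma}

\begin{proof}
Let $x,y\in Y$ with $u_i(y)>u_i(x)$. Then $y\neq 0$, because $u_i(x)\geq u_i(0)$. By continuity, $u_i(ty)>u_i(x)$ for some $t\in(0,1)$. Strict monotonicity and quasi-concavity give, for every $\la\in(0,1)$,
\[
u_i(\la y+(1-\la)x)>u_i(\la ty+(1-\la)x)\geq u_i(x).
\]
Since $\la$ can be arbitrarily small, $x$ is not a local maximizer on $Y$.
\end{proof}

Choose $M$ strictly larger than every coordinate of every point of $\C$, and define
\[
K_i=\X_i\cap[0,M]^L,\qquad S_i=\argmax_{y\in K_i}u_i(y),\qquad
\Pcal=\{p\in\Re^{\W^*}_+:p\cdot\bb\leq N\}.
\]
The sets $K_i$ and $\Pcal$ are compact and convex, and contain $0$.\footnote{If $\W^*$ is empty, $\Pcal$ is a single point and all personalized prices are zero. The proof still applies.} The set $S_i$ is nonempty and compact. For $p\in\Pcal$, let $d_i(p)$ be the set of $x_i\in K_i$ such that
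\begin{enumerate}[(a)]
\item $p_i\cdot x_i\leq m_i(p)$;
\item for every $y\in K_i$, either $u_i(x_i)\geq u_i(y)$ or $p_i\cdot y\geq m_i(p)$;
\item for every $s\in S_i$, $p_i\cdot x_i\leq p_i\cdot s$.
\end{enumerate}

\begin{lemma}\label{lem:demand}
The correspondence $d_i$ has a closed graph and nonempty, convex values.
\end{lemma}

\begin{proof}
For fixed $y$ and $s$, each condition defines a closed set of pairs $(x_i,p)$, and the graph is the intersection of these sets. For fixed $p$, the conditions intersect $K_i$ with half-spaces and upper contour sets of $u_i$, so $d_i(p)$ is convex. Finally, if a cheapest element of $S_i$ satisfies (a), then it belongs to $d_i(p)$. If not, then (a) implies (c), and $d_i(p)$ contains any maximizer of $u_i$ on the nonempty compact set $\{y\in K_i:p_i\cdot y\leq m_i(p)\}$.
\end{proof}

On $\big(\prod_i K_i\big)\times\Pcal$, consider the correspondence
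\[
(x,p)\mapsto\Big(\prod_{i\in I}d_i(p)\Big)\times\argmax_{q\in\Pcal}\;q\cdot(Ax-\bb).
\]
The last factor is nonempty and convex. Its graph is closed, being defined by the weak inequalities $(q-q')\cdot(Ax-\bb)\geq 0$ for $q'\in\Pcal$. By Lemma~\ref{lem:demand} and Kakutani's theorem, there is a fixed point $(x^*,p^*)$.

\begin{lemma}\label{lem:clearing}
$Ax^*\leq\bb$ and $p^*\cdot Ax^*=p^*\cdot\bb$.
\end{lemma}

\begin{proof}
Let $\mu=p^*\cdot(Ax^*-\bb)$, the maximum of $q\cdot(Ax^*-\bb)$ over $q\in\Pcal$. Since $0\in\Pcal$, we have $\mu\geq 0$. Suppose that $\mu>0$. Then $p^*\cdot\bb=N$, or else a larger multiple of $p^*$ would lie in $\Pcal$ and do better. Summing (a) over agents, and using \eqref{eq:value} and $A\w\leq\bb$,
\[
p^*\cdot Ax^*\leq\al N+(1-\al)\,p^*\cdot A\w\leq\al N+(1-\al)\,p^*\cdot\bb=p^*\cdot\bb,
\]
which contradicts $\mu>0$. So $\mu=0$. As $\Pcal$ contains a positive multiple of each unit vector, no coordinate of $Ax^*-\bb$ is positive.
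\end{proof}

Lemma~\ref{lem:clearing} and $p^*\geq 0$ give (E3). By \eqref{eq:lcs}, the lemma also gives $x^*\in\lcs(\C)$, so every coordinate of $x^*$ is strictly below $M$.

\begin{lemma}\label{lem:optimal}
For each agent $i$:
\begin{enumerate}[(i)]
\item $x^*_i$ maximizes $u_i$ on $B_i=\{y\in\X_i:p^*_i\cdot y\leq m_i(p^*)\}$;
\item if $y\in K_i$ and $u_i(y)\geq u_i(x^*_i)$, then $p^*_i\cdot y\geq p^*_i\cdot x^*_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By (a), $x^*_i\in B_i$. Let $y\in B_i\cap K_i$ and $t\in(0,1)$. Since $m_i(p^*)\geq\al>0$, the bundle $ty\in K_i$ costs strictly less than $m_i(p^*)$, so $u_i(x^*_i)\geq u_i(ty)$ by (b). Letting $t\to 1$ gives $u_i(x^*_i)\geq u_i(y)$. Now $B_i\cap K_i$ is a neighborhood of $x^*_i$ in $B_i$, and Lemma~\ref{lem:local} applies.

(ii) Suppose that $p^*_i\cdot y<p^*_i\cdot x^*_i$. By (a), all bundles in $K_i$ near $y$ cost strictly less than $m_i(p^*)$. By (b), their utility is at most $u_i(x^*_i)\leq u_i(y)$. So $y\in S_i$ by Lemma~\ref{lem:local}, which contradicts (c).
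\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slack}]
We have (E3), and Lemma~\ref{lem:optimal}(i) is (E1). Consider any $y\in\C$ with $u_i(y_i)\geq u_i(x^*_i)$ for all $i$. Then $y_i\in K_i$, so $p^*_i\cdot y_i\geq p^*_i\cdot x^*_i$ for all $i$ by Lemma~\ref{lem:optimal}(ii). On the other hand, by \eqref{eq:value} and Lemma~\ref{lem:clearing},
\[
\sum_{i\in I}p^*_i\cdot y_i=p^*\cdot Ay\leq p^*\cdot\bb=\sum_{i\in I}p^*_i\cdot x^*_i.
\]
Hence each $y_i$ costs the same as $x^*_i$. So $y_i\in B_i$, and $u_i(y_i)=u_i(x^*_i)$ for all $i$. This shows that no feasible assignment Pareto dominates $x^*$.

Since $x^*\in\lcs(\C)$, there is $y\in\C$ with $y\geq x^*$. If $y\neq x^*$, strict monotonicity would make $y$ Pareto dominate $x^*$. So $x^*=y\in\C$. This gives (E2), and $x^*$ is $\C$-constrained Pareto efficient.

Lastly, in any equilibrium, two agents of equal type choose from the same budget set, so neither prefers the other's bundle.
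\end{proof}

\begin{remark}
The equilibrium has EMZ's \df{cheapest-bundle property}, which is Lemma~\ref{lem:optimal}(ii) with $\X_i$ in place of $K_i$. If some $y\in\X_i$ were cheaper than $x^*_i$ and at least as good, then so would be every point strictly between $x^*_i$ and $y$. Those close to $x^*_i$ lie in $K_i$, contradicting the lemma.
\end{remark}

\begin{remark}
EMZ also note that weak efficiency holds in every equilibrium $(x,p)$ with $p\geq 0$. Indeed, if $y\in\C$ made all agents better off, then (E1), \eqref{eq:value} and (E3) would give $p\cdot Ay>p\cdot Ax=p\cdot\bb$, contrary to $Ay\leq\bb$.
\end{remark}

\end{document}
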